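\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\cp}{\operatorname{cap}_p}
\newcommand{\Cp}{C_p}
\newcommand{\Np}{N^{1,p}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\setm}{\setminus}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title{The Cartan property on arbitrary metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small{\bf Abstract}.
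We obtain the Cartan, Choquet and Kellogg properties, for $1<p<\infty$, on
every complete metric measure space. No doubling condition, Poincar\'e,
Sobolev or Harnack inequality, or differentiable structure is assumed.
Thinness is measured by a Wiener sum with an intrinsic normalization, and no
doubling normalization gives a better estimate for capacitary potentials. We
also determine exactly when this estimate holds with the classical Wiener sum:
it does so if and only if a qualitative version of it holds for sets in a
single annulus. On doubling metric spaces this is equivalent to a condition
involving only capacities. With the classical thinness, all three properties
can fail for a doubling measure supporting a $q$-Poincar\'e inequality for
every $q>p$.}

\bigskip
\noindent{\small\emph{Key words and phrases}: Capacitary potential, Cartan
property, Choquet property, fine Kellogg property, metric space, nondoubling
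measure, Sobolev inequality, thin, upper gradient, Wiener sum.}

\section{Introduction}

In this paper we free the Cartan property from the standard assumptions of
analysis on metric spaces. Throughout, $1<p<\infty$ and $X$ is a metric space
with a complete Borel measure $\mu$ which is positive and finite on balls.

The Cartan property says that a set which is thin at a point can be separated
from that point by one superharmonic function. It originates in the work of
Brelot and Cartan. The nonlinear version is due to
Kilpel\"ainen--Mal\'y~\cite{KM} on $\R^n$ and to Mikkonen~\cite{Mi} on
weighted $\R^n$. Mal\'y--Ziemer~\cite{MZ} used it to derive the Choquet
property, obtained earlier by Choquet~\cite{Cho} and Hedberg--Wolff~\cite{HW}.

Call $X$ a \emph{PI space} if it is complete and $\mu$ is doubling and supports
a $p$-Poincar\'e inequality. On PI spaces,
Bj\"orn--Bj\"orn--Latvala~\cite{BBL2} proved the Cartan property for Cheeger
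superharmonic functions and deduced the Choquet and Kellogg properties. For
upper gradients they obtained a weak version with two functions~\cite{BBL1}.
See Lahti~\cite{La} for $p=1$. The proof in \cite{BBL2} rests on the Wolff
potential estimate of Bj\"orn--MacManus--Shanmugalingam~\cite{BMS}, see also
Hara~\cite{Ha}. More recently Yang~\cite{Ya}, adapting
Trudinger--Wang~\cite{TW}, proved such estimates without a Poincar\'e
inequality, assuming among other things a doubling measure, Harnack's
inequality and Clarkson's inequality for the energy. These estimates all
need an equation and a Riesz measure. We use neither.

For a ball $B$ let $B_j=2^{-j}B$. A \emph{gauge} is a function $H$ from balls
to $[0,\infty)$, and the associated \emph{Wiener sum} is
\[
 W_H(E,B)=\sum_{j=0}^\infty
 \biggl(\frac{\cp(E\cap B_j,2B_j)}{H(B_j)}\biggr)^{1/(p-1)},
\]
where a term is $\infty$ if $H(B_j)=0$. The set $E$ is \emph{$H$-thin} at $x$
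if $W_H(E,B)<\infty$ for some ball $B$ centred at $x$. The classical gauge is
$\kappa(B)=\cp(B,2B)$. With this gauge the Cartan, Choquet and Kellogg
properties are false in general, even on a compact geodesic space with a
doubling measure supporting a $q$-Poincar\'e inequality for all $q>p$
(Example~\ref{ex-comb}). We therefore fix $0<\tau\le\frac14$ and introduce the
\emph{intrinsic gauge}
\begin{equation}\label{eq-h}
 h(B)=h_\tau(B)=\inf_v\,\sup_{t>0}\,t^{p-1}\cp(\{v>t\}\cap\tau B,2B),
\end{equation}
where $v$ runs over the bounded nonnegative subminimizers in $\tau B$ with
$\esssup_{\tau B_1}v=1$. Taking $v=1$ in $B$ shows that
\begin{equation}\label{eq-h-le}
 h(B)\le\cp(\tau B,2B)\le\kappa(B).
\end{equation}

\begin{thm}\label{thm-cartan}
\textup{(Cartan property)}
Let $X$ be complete, let $E$ be $h$-thin at $x_0\notin E$ and let $0<\eps<1$.
Then there are a ball $B$ centred at $x_0$ and a superminimizer $u$ in $2B$,
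with $0\le u\le1$, such that $u=1$ in an open set containing $E\cap B$, while
$u(x_0)\le\eps$ and
\begin{equation}\label{eq-cartan}
 \sum_{j=0}^\infty\biggl(
 \frac{\cp(\{u>\eps\}\cap\tau B_j,2B_j)}{\cp(\tau B_j,2B_j)}
 \biggr)^{1/(p-1)}<\infty.
\end{equation}
In particular, the regularization $u^*(x)=\lim_{r\to0}\essinf_{B(x,r)}u$
satisfies $u^*(x_0)\le\eps$ and $u^*=1$ in $E\cap B$.
\end{thm}

We do not claim that $u$ is lower semicontinuous in this generality. Condition
\eqref{eq-cartan} bounds the fine upper limit of $u$ at $x_0$ and does not
depend on the representative. On PI spaces $h\simeq\kappa$ for a suitable
$\tau$ and $u^*$ is superharmonic. Thus the Cartan property for upper
gradients, left open in \cite{BBL1} and \cite{BBL2}, is a special case. The
same proof gives \cite[Theorem~1.1]{BBL2}, see Remark~\ref{rmk-PI}.

\begin{thm}\label{thm-choquet}
\textup{(Kellogg and Choquet properties)}
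Let $E\subset X$ and let $T$ be the set of points at which $E$ is $h$-thin.
Then $\Cp(E\cap T)=0$. If $X$ is complete and $\eps>0$, then there is an open
set $G\supset T$ with $\Cp(E\cap G)<\eps$.
\end{thm}

Both results come from an estimate of capacitary potentials by $W_h$, with a
constant depending only on $p$ (Proposition~\ref{prop-main}). On a degenerate
space $h$ may vanish, so it matters whether it can be enlarged. We show in
Theorem~\ref{thm-gauge} that every doubling gauge for which the estimate holds
is bounded by a multiple of some $h_\tau$. For the classical gauge not even
doubling has to be assumed. Here and below, a condition holds for
\emph{small balls} if it holds, with uniform constants, for all balls of radius
less than some $R>0$. The value of $R$ may differ between conditions.

\begin{thm}\label{thm-char}
Assume that $\kappa>0$ for small balls. Then the following conditions on small
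balls $B=B(x,r)$ are equivalent.
\begin{enumerate}
\item[\textup{(a)}] There are $C,\sigma>0$ such that if $E\subset B$,
$0<\rho\le r$ and $E\cap B(x,\rho)=\varnothing$, then every potential $u$ for
$(E,2B)$ satisfies
\[
 u\le CW_\kappa(E,B)\quad\text{q.e.\ in }B(x,\sigma\rho).
\]
\item[\textup{(b)}] There are $\delta,\sigma>0$ such that if
$E\subset B\setm\frac12B$ and $\cp(E,2B)\le\delta\kappa(B)$, then every
potential for $(E,2B)$ is at most $\frac12$ q.e.\ in $\sigma B$.
\item[\textup{(c)}] There are $C$ and $\tau$ such that
$\kappa(B)\le Ch_\tau(B)$.
\end{enumerate}
They imply that
\begin{equation}\label{eq-capdoubl}
 \cp(B,2B)\le C\cp(\tfrac12B,2B),
\end{equation}
and that the capacity of small sets is local in the following sense.
\begin{enumerate}
\item[\textup{(d)}] There are $C,\sigma>0$, and for each $\eps>0$ a
$\delta>0$, such that
\[
 \cp(F,\{y:\dist(y,F)<\eps r\})\le C\cp(F,2B)
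\]
whenever $F\subset\sigma B$ and $\cp(F,2B)\le\delta\kappa(B)$. Moreover,
$\Cp(F)=0$ if $F\subset\sigma B$ and $\cp(F,2B)=0$.
\end{enumerate}
Conversely, \eqref{eq-capdoubl} and \textup{(d)} imply
\textup{(a)--(c)} if $X$ is metrically doubling.
\end{thm}

So under (b) alone, Theorems~\ref{thm-cartan} and~\ref{thm-choquet} hold for
the thinness used in \cite{BBL2}. For linear equations one passes from one
annulus to many by adding potentials. Theorem~\ref{thm-char} shows that this
passage is always possible, and that the exponent $1/(p-1)$ appears by itself.
The characterization concerns the uniform estimate (a). We do not characterize
the purely qualitative Cartan property at an individual point.

Condition (b) follows from a Sobolev inequality, and also from a Harnack
inequality together with a variant of \eqref{eq-capdoubl}. It implies neither
of them, nor that $\mu$ is doubling, see Section~\ref{sect-sob}. The exact role
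of the Sobolev inequality is as follows.

\begin{cor}\label{cor-sob}
Condition \textup{(a)} holds with $\kappa(B)$ replaced by $r^{-p}\mu(B)$ if and
only if there are $q>p$ and $C$ such that for small balls $B=B(x,r)$,
\begin{equation}\label{eq-sob}
 \biggl(\frac1{\mu(B)}\int_B|f|^q\,d\mu\biggr)^{1/q}
 \le Cr\biggl(\frac1{\mu(B)}\int_Bg_f^p\,d\mu\biggr)^{1/p},
 \quad f\in\Np_0(B).
\end{equation}
\end{cor}

This is an elliptic relative of the characterizations of Faber--Krahn
inequalities on manifolds by parabolic upper bounds, due to
Grigor'yan~\cite{Gr} and S\"urig~\cite{Su}.

The idea of raising the level from one ball to the next is taken from
\cite{KM}. The main new tool is Lemma~\ref{lem-stab}, which serves as a
substitute for the subadditivity of linear potentials.

\section{Notation and preliminaries}

Balls are open and come with a centre and a radius, and
$\la B(x,r)=B(x,\la r)$. The space is \emph{metrically doubling} if small balls
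can be covered by a bounded number of balls with half the radius. The letters
$C$ and $c$ denote positive constants which may change at each occurrence.

A Borel function $g\ge0$ is an \emph{upper gradient} of $f$ if
$|f(x)-f(y)|\le\int_\gamma g\,ds$ for all nonconstant rectifiable curves
$\gamma$, where $x$ and $y$ are the endpoints. The Newtonian space $\Np(X)$
consists of the everywhere defined $f\in L^p(X)$ having an upper gradient in
$L^p(X)$. We denote the minimal $p$-weak upper gradient by $g_f$ and put
\[
 \En(f)=\int_Xg_f^p\,d\mu
 \quad\text{and}\quad
 f_{a,b}=\frac{\min\{(f-a)_+,b-a\}}{b-a},\quad 0\le a<b.
\]
The space $\Np_0(U)$ consists of those $f\in\Np(X)$ which vanish outside $U$.
The Sobolev capacity $\Cp(E)$ is the infimum of $\int_X|f|^p\,d\mu+\En(f)$ over
$f\in\Np(X)$ with $f\ge1$ on $E$, and q.e.\ refers to $\Cp$.

The following facts need no further assumptions on $X$, see Chapters~1 and~2
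and Lemma~6.2 in Bj\"orn--Bj\"orn~\cite{BB}. The space $\Np(X)$ is a vector
lattice, closed under multiplication by bounded Lipschitz functions and under
changes on sets of capacity zero. An inequality between Newtonian functions
which holds a.e.\ in an open set holds q.e.\ there. We have
$g_{u+v}\le g_u+g_v$ a.e., and $g_u=g_v$ a.e.\ on each level set of $u-v$. In
particular,
\begin{equation}\label{eq-lattice}
 \En(\max\{u,v\})+\En(\min\{u,v\})=\En(u)+\En(v).
\end{equation}
If $\{f_j\}$ is bounded in $\Np(X)$, then suitable convex combinations converge
q.e.\ to some $f\in\Np(X)$ with $\En(f)\le\liminf_j\En(f_j)$. Hence $\En$
attains its minimum on every nonempty class
\begin{equation}\label{eq-class}
 \{f\in\Np(X):\psi_1\le f\le\psi_2\},
 \quad\text{where }0\le\psi_1\le\psi_2\le\chi_U\text{ and $U$ is bounded}.
\end{equation}
Since $X$ is separable, a property which holds q.e.\ near each point of a set
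holds q.e.\ in that set.

\begin{deff}
Let $E\subset U$ be arbitrary bounded sets. A function $f\in\Np(X)$ is
\emph{admissible} for $(E,U)$ if $\chi_E\le f\le\chi_U$. The \emph{variational
capacity} $\cp(E,U)$ is the infimum of $\En(f)$ over such $f$, and a
\emph{potential} for $(E,U)$ is an admissible function attaining it.
\end{deff}

Potentials exist when the capacity is finite, but need not be unique. The
capacity decreases in $U$, and it is increasing and, by \eqref{eq-lattice},
subadditive in $E$.

\begin{deff}
Let $G$ be open. A function $u\in\Np(X)$ is a \emph{minimizer} in $G$ if
$\En(u)\le\En(u+\phi)$ for all $\phi\in\Np_0(G)$. It is a
\emph{superminimizer} (\emph{subminimizer}) if this holds for all such
$\phi\ge0$ ($\phi\le0$).
\end{deff}

These properties depend only on $u|_G$. Truncating the competitors shows that
$(u-t)_+$, $t\ge0$, is a subminimizer whenever $u$ is, and that a potential for
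$(E,U)$ is a superminimizer in open subsets of $U$ and a subminimizer in open
subsets of $X\setm E$. It is a minimizer in open subsets of $U\setm E$.

Completeness is only used through the next result. Recall that $f$ is
\emph{quasicontinuous} if there are open sets $O$ with arbitrarily small
$\Cp(O)$ such that $f|_{X\setm O}$ is continuous.

\begin{thm}\label{thm-EP}
\textup{(Eriksson-Bique--Poggi-Corradini~\cite{EP})}
If $X$ is complete, then all functions in $\Np(X)$ are quasicontinuous, and
$\Cp(E)=\inf\{\Cp(O):O\supset E\text{ is open}\}$ for every $E\subset X$.
\end{thm}

It follows that for complete $X$ and $E\subset B$,
\begin{equation}\label{eq-outer}
 \cp(E,2B)=\inf\{\cp(V,2B):E\subset V\subset B,\ V\text{ is open}\}.
\end{equation}
Indeed, let $f$ be a potential, let $O$ be as above and take
$V=(\{f>1-\eta\}\cup O)\cap B$. A Lipschitz cutoff gives
$\cp(V,2B)\le(1-\eta)^{-p}\En(f)+C_B\Cp(O)$.

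In \cite{BBL2}, $E$ is called \emph{thin} at $x$ if
\begin{equation}\label{eq-thin}
 \int_0^1\biggl(\frac{\cp(E\cap B(x,r),B(x,2r))}{\kappa(B(x,r))}
 \biggr)^{1/(p-1)}\frac{dr}r<\infty.
\end{equation}
If $\kappa>0$ for small balls, then thin sets are $\kappa$-thin, because
$\int_0^1\Phi(r)\,dr/r=\int_{1/2}^1\sum_{j\ge0}\Phi(2^{-j}r)\,dr/r$.

\section{Capacitary potentials}

\emph{In this and the next section, $X$ is arbitrary and all constants depend
only on $p$.}

\medskip

The first lemma is known under the standard assumptions, see e.g.\
Bj\"orn--Bj\"orn--Lehrb\"ack~\cite{BBLeh} for (ii).

\begin{lem}\label{lem-basic}
Let $u$ be a potential for $(E,U)$.
\begin{enumerate}
\item[\textup{(i)}] If $u'$ is a potential for $(E',U')$, where $E'\subset E$
and $U'\subset U$, then $\min\{u,u'\}$ is a potential for $(E',U')$ and
$\max\{u,u'\}$ is a potential for $(E,U)$.
\item[\textup{(ii)}] If $0\le a<b\le1$, then $u_{a,b}$ is a potential for
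$(\{u\ge b\},\{u>a\})$ and $\En(u_{a,b})=(b-a)^{1-p}\En(u)$. Here $\{u\ge b\}$
may be replaced by $E$ if $b=1$, and $\{u>a\}$ by $U$ if $a=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Both functions are admissible, so this follows from \eqref{eq-lattice}.

(ii) Put $\theta=b-a$ and $w=u_{a,b}$. If $f$ is admissible for the pair in
question, then $\min\{u,a\}+\theta f+(u-b)_+$ is admissible for $(E,U)$. The
gradients of the three terms live on essentially disjoint sets, so its energy
is at most $\En(u)+\theta^p(\En(f)-\En(w))$. Thus $\En(f)\ge\En(w)$.

If $\theta<1$, then $w$ and $w'=(u-\theta w)/(1-\theta)$ are admissible for
$(E,U)$, and $g_wg_{w'}=0$ a.e. Testing with $sw+(1-s)w'$ shows that
$s^p\En(w)+(1-s)^p\En(w')$, $0\le s\le1$, has its minimum $\En(u)$ at
$s=\theta$. Hence $\theta^{p-1}\En(w)=(1-\theta)^{p-1}\En(w')$, and this common
value equals $\En(u)$.
\end{proof}

The competitor $z$ in the next proof comes from Cheeger's proof \cite{Che} of
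uniqueness in the Dirichlet problem. Lemma~\ref{lem-basic} lets us compute its
energy exactly.

\begin{lem}\label{lem-stab}
Let $v\le w$ be potentials for $(E',U)$ and $(E,U)$, respectively. Then
\[
 \cp(\{v\le\tfrac13t\}\cap\{w\ge t\},U)\le Ct^{1-p}(\En(w)-\En(v)),
 \quad 0<t\le1.
\]
\end{lem}

\begin{proof}
By Lemma~\ref{lem-basic}\,(ii) we may replace $v$ and $w$ by $v_{0,t}$ and
$w_{0,t}$, and thus assume that $t=1$. Let $\Delta=\En(w)-\En(v)$ and
\[
 Q(a,b)=b^p-a^p-pa^{p-1}(b-a)\ge0,\quad a,b\ge0.
\]
Then $Q(a,0)=(p-1)a^p$, and $b^p\le C(a^p+Q(a,b))$ by Young's inequality. If
$f$ is admissible for $(E',U)$, then so is $(1-s)v+sf$, whence
$\En(v)\le\int_X((1-s)g_v+sg_f)^p\,d\mu$ for $0\le s\le1$. Differentiating at
$s=0$ gives $\int_Xg_v^{p-1}(g_f-g_v)\,d\mu\ge0$, that is,
\begin{equation}\label{eq-Q}
 \int_XQ(g_v,g_f)\,d\mu\le\En(f)-\En(v).
\end{equation}

Let $z=\max\{v,\min\{w,\frac23\}\}$. Both $z$ and $w$ are admissible for
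$(E',U)$. By \eqref{eq-lattice} and Lemma~\ref{lem-basic}\,(ii),
\[
 \En(z)-\En(v)=\En(\min\{w,\tfrac23\})-\En(\min\{v,\tfrac23\})=\tfrac23\Delta.
\]
On $D=\{v<\frac23<w\}$ the function $z$ is constant. So \eqref{eq-Q} with $f=z$
gives $\int_Dg_v^p\,d\mu\le C\Delta$, and then \eqref{eq-Q} with $f=w$ gives
$\int_Dg_w^p\,d\mu\le C\Delta$. The function
$3\min\{w-\frac23,\frac23-v\}_+$ vanishes outside $D\subset U$, and therefore
has energy at most $C\Delta$. It equals $1$ where $v\le\frac13$ and $w=1$.
\end{proof}

The following lemma replaces Lipschitz cutoff functions, whose cost cannot be
controlled in our setting.

\begin{lem}\label{lem-loc}
Let $f$ be admissible for $(S,U)$ and let $G\supset S$ be open. Suppose that
every subminimizer $\psi$ in $G$ with $0\le\psi\le\chi_U$ satisfies
$\psi\le\frac12$ q.e.\ in $S$. Then
\[
 \cp(S,G\cap U)\le C\int_Gg_f^p\,d\mu.
\]
\end{lem}

\begin{proof}
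Let $\psi$ minimize $\En$ among the functions with $0\le\psi\le\chi_U$ which
equal $\min\{2f,1\}$ outside $G$, see \eqref{eq-class}. Comparison with
$\min\{2f,1\}$ gives $\int_Gg_\psi^p\,d\mu\le2^p\int_Gg_f^p\,d\mu$. Comparison
with $(\psi-\phi)_+$, where $0\le\phi\in\Np_0(G)$, shows that $\psi$ is a
subminimizer in $G$. Hence $\min\{2f-1,2-2\psi\}_+$ equals $1$ q.e.\ in $S$. It
vanishes outside $G\cap U$, so its energy is at most
$2^p\int_G(g_f^p+g_\psi^p)\,d\mu$.
\end{proof}

\section{Sparse sets and the Wiener estimate}

\begin{deff}
A set $U$ is \emph{sparse in} $B$ if $h(B)>0$ and
$\cp(U\cap\tau B,2B)\le2^{1-p}h(B)$. It is \emph{sparse at} $x$ if it is sparse
in balls centred at $x$ with arbitrarily small radii.
\end{deff}

If $U$ is sparse in $B$, then by \eqref{eq-h} every subminimizer $\psi$ in
$\tau B$ with $0\le\psi\le\chi_U$ satisfies
\begin{equation}\label{eq-sparse}
 \psi\le\tfrac12\quad\text{q.e.\ in }\tfrac12\tau B.
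\end{equation}
We now come to the main estimate.

\begin{prop}\label{prop-main}
There is $K=K(p)$ with the following property. Let $E\subset B$, let $u$ be a
potential for $(E,2B)$, and assume that $h(B_k)>0$ for all $k\ge0$. Put
$a_0=\cp(E,2B)$, $a_k=\cp(E\cap B_{k+1},2B)$ for $k\ge1$, and
\[
 m_k=\biggl(\frac{Ka_k}{h(B_k)}\biggr)^{1/(p-1)},\qquad
 l_k=5\sum_{0\le j<k}m_j.
\]
Then for all $k\ge0$ and $\la>l_k$,
\begin{equation}\label{eq-main}
 \cp(\{u>\la\}\cap\tau B_k,2B_k)\le Ka_k(\la-l_k)^{1-p}.
\end{equation}
Moreover, $l_\infty:=\lim_kl_k\le CW_h(E,B)$, and $\{u>\la\}$ is sparse in
every $B_k$ if $\la>l_\infty$.
\end{prop}

\begin{proof}
The bound for $l_\infty$ holds since $a_k\le\cp(E\cap B_k,2B_k)$. Note also
that \eqref{eq-main} makes $\{u>\la\}$ sparse in $B_k$ as soon as
$\la>l_k+2m_k$. So it suffices to prove \eqref{eq-main}. For $k=0$ it follows
from Lemma~\ref{lem-basic}\,(ii), provided that $K\ge1$.

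Assume \eqref{eq-main} for some $k$, and let $\la>l_{k+1}$. We may suppose that
$\la<1$. Put
\[
 l=l_k+2m_k+\tfrac12(\la-l_{k+1}),\quad\text{so that}\quad
 \la-l=3m_k+\tfrac12(\la-l_{k+1}),
\]
and let
\[
 U=\{u>l\},\quad G=\tau B_k\subset B_{k+2},\quad
 S=\{u>\la\}\cap\tau B_{k+1}.
\]
The set $U$ is sparse in $B_k$. By Lemma~\ref{lem-basic}, $w=u_{l,1}$ is a
potential for $(E,U)$, and there is a potential $v\le w$ for $(E\setm G,U)$.

The function $(1-l)v$ is a subminimizer in $G$ and is at most $(u-l_k)_+$.
Hence \eqref{eq-h} and the induction hypothesis give
\begin{equation}\label{eq-v}
 (1-l)v\le m_k\le\tfrac13(\la-l)\quad\text{q.e.\ in }\tau B_{k+1}.
\end{equation}
Next choose a potential $u'\le u$ for $(E\cap G,2B)$. Since
$\{u'>l\}\subset U$, subadditivity and Lemma~\ref{lem-basic}\,(ii) yield
\[
 \En(w)-\En(v)\le\cp(E\cap G,U)\le\En(u'_{l,1})\le(1-l)^{1-p}a_{k+1}.
\]
Let $t=(\la-l)/(1-l)$. Then $w\ge t$ in $S$, and $v\le\frac13t$ q.e.\ in $S$ by
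\eqref{eq-v}. Lemma~\ref{lem-stab} thus shows that
\[
 \cp(S,U)\le C(\la-l)^{1-p}a_{k+1}.
\]
By \eqref{eq-sparse}, Lemma~\ref{lem-loc} applies to a potential for $(S,U)$.
As $G\subset2B_{k+1}$, we arrive at
\[
 \cp(S,2B_{k+1})\le C\cp(S,U)\le Ca_{k+1}(\la-l_{k+1})^{1-p}.
\]
The last constant does not depend on $K$, so $K=\max\{1,C\}$ closes the
induction.
\end{proof}

Lebesgue points are not available here. The next lemma takes their place.

\begin{lem}\label{lem-qe}
Let $f\in\Np(X)$ vanish outside a bounded set. Then for q.e.\ $x$, we have
$f(x)\le\la$ for every $\la\ge0$ such that $\{f>\la\}$ is sparse at $x$.
\end{lem}

\begin{proof}
Fix rational numbers $0<a<b$. Let $U=\{f>a\}$, and let $S$ be the set of points
in $\{f\ge b\}$ at which $U$ is sparse. It is enough to show that $\Cp(S)=0$.

Let $G\supset\{f\ge b\}$ be open. By \eqref{eq-sparse}, every subminimizer
$\psi$ in $G$ with $0\le\psi\le\chi_U$ is at most $\frac12$ q.e.\ near each
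point of $S$, and hence q.e.\ in $S$. Lemma~\ref{lem-loc} gives
$\cp(S,U)\le C\int_Gg_{f_{a,b}}^p\,d\mu$. The integrand vanishes a.e.\ in
$\{f\ge b\}$, and finite Borel measures on $X$ are outer regular. Taking the
infimum over $G$ we get $\cp(S,U)=0$.

A potential for $(S,U)$ therefore has zero energy and is a subminimizer in $X$.
So it is at most $\frac12$ q.e.\ in $S$. Since it equals $1$ there,
$\Cp(S)=0$.
\end{proof}

\section{The Cartan, Choquet and Kellogg properties}

If $E$ is $h$-thin at $x$, then passing to a tail of the Wiener sum gives balls
$B$ centred at $x$ with arbitrarily small $W_h(E,B)$.

\begin{proof}[Proof of Theorem~\ref{thm-cartan}]
By this remark and \eqref{eq-outer}, there are a ball $B$ centred at $x_0$ and
open sets $V_j$, with $E\cap B_j\subset V_j\subset B_j$, such that
\[
 5\sum_{j=0}^\infty\biggl(\frac{K\cp(V_j,2B_j)}{h(B_j)}\biggr)^{1/(p-1)}<\eps.
\]
The open set
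\[
 V=\bigcup_{j=0}^\infty\bigl((V_0\cap\dots\cap V_j)\setm\overline{B_{j+2}}\bigr)
\]
contains $E\cap B$ but not $x_0$. Also $V\subset V_0$ and
$V\cap B_{k+1}\subset V_k$ for all $k$. Let $u$ be a potential for $(V,2B)$. It
is a superminimizer in $2B$, and Proposition~\ref{prop-main} applies to it with
$l_\infty<\eps$. By \eqref{eq-main} and \eqref{eq-h-le}, the $j$th term in
\eqref{eq-cartan} is at most $m_j/(\eps-l_\infty)$, so the series converges.

The set $\{u>\eps\}$ is sparse at $x_0$. If $\Cp(\{x_0\})>0$, then
$u(x_0)\le\eps$ by Lemma~\ref{lem-qe}. Otherwise we may redefine $u(x_0)=0$.
Finally, if $u^*(x_0)>\eps$, then $u>\eps$ q.e.\ near $x_0$. All but finitely
many terms in \eqref{eq-cartan} would then equal $1$, which is impossible.
\end{proof}

Given Lemma~\ref{lem-qe}, we can follow the scheme of \cite{MZ} and
\cite{BBL2} for the Choquet property.

\begin{proof}[Proof of Theorem~\ref{thm-choquet}]
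Let $D_1,D_2,\ldots$ be the balls with rational radii and centres in a
countable dense set. Let $u_i$ be a potential for $(E\cap D_i,2D_i)$, and let
$Z$ be the union of the exceptional sets for the $u_i$ in Lemma~\ref{lem-qe}.
Then $\Cp(Z)=0$, and the sets $U_i=D_i\cap\{u_i<1\}$ do not meet $E$.

Let $x\in T\setm Z$. Choose $B$ centred at $x$ so that $l_\infty<\frac12$ in
Proposition~\ref{prop-main}, applied to $E\cap B$, and then $i$ with
$x\in D_i$ and $2D_i\subset B$. By Lemma~\ref{lem-basic}\,(i), $u_i$ is
majorized by a potential for $(E\cap B,2B)$. Hence $\{u_i>\frac12\}$ is sparse
at $x$, and so $u_i(x)\le\frac12$. This shows that
$T\subset Z\cup\bigcup_iU_i$, and in particular $E\cap T\subset Z$.

If $X$ is complete, then Theorem~\ref{thm-EP} provides open sets $O_i$,
$i\ge0$, with $\Cp(O_i)<2^{-i-1}\eps$, such that $Z\subset O_0$ and
$U_i\cup O_i$ is open for $i\ge1$. The set
$G=O_0\cup\bigcup_{i\ge1}(U_i\cup O_i)$ is as required.
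\end{proof}

\section{Optimality of the intrinsic gauge}

In this section $H$ is a gauge which is positive for small balls, and all balls
are small. We write (a$_H$)--(d$_H$) for the conditions in
Theorem~\ref{thm-char} with $\kappa$ replaced by $H$. They persist when
$\sigma$ is decreased, so we always take $\sigma\le\frac1{20}$. We call $H$
\emph{doubling} if there are $c_0\in(0,1]$ and $\beta>0$ such that
\begin{equation}\label{eq-D}
 H(B(y,s))\ge c_0\Bigl(\frac sr\Bigr)^\beta H(B(x,r))
 \quad\text{when }d(x,y)\le\tfrac14r\text{ and }0<s\le\tfrac12r.
\end{equation}

\begin{thm}\label{thm-gauge}
If $H$ is doubling, then \textup{(a$_H$)}, \textup{(b$_H$)} and
\textup{(c$_H$)} are equivalent and imply \textup{(d$_H$)}. If in addition $X$
is metrically doubling, then all four are equivalent. The implications
\textup{(c$_H$)} $\Rightarrow$ \textup{(a$_H$)} $\Rightarrow$ \textup{(b$_H$)}
hold even if $H$ is not doubling.
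\end{thm}

We first transfer (b$_H$) to subminimizers. This does not use \eqref{eq-D}.

\begin{lem}\label{lem-growth}
Assume \textup{(b$_H$)}. If $0\le\psi\le1$ is a subminimizer in $\frac35B$ and
\[
 \cp(\{\psi>0\}\cap\tfrac35B,2B)\le\delta H(B),
\]
then $\psi\le\frac12$ q.e.\ in $\sigma B$. In particular,
\begin{equation}\label{eq-H-le}
 \delta H(B)<\cp(\tfrac35B,2B).
\end{equation}
\end{lem}

\begin{proof}
Let $E=\{\psi>0\}\cap(\frac35B\setm\frac12B)$ and let $u$ be a potential for
$(E,2B)$. As $\psi\le u$ in $\frac35B\setm\frac12B$, the function
$\phi=(\psi-u)_+\chi_{\frac35B}$ is the product of $(\psi-u)_+$ and a Lipschitz
cutoff, and thus lies in $\Np_0(\frac35B)$. The inequality
$\En(\psi)\le\En(\psi-\phi)$ means that
$\int_{\{\phi>0\}}g_\psi^p\,d\mu\le\int_{\{\phi>0\}}g_u^p\,d\mu$, that is,
$\En(u+\phi)\le\En(u)$. So $u+\phi$ is also a potential for $(E,2B)$, and
$\psi\le u+\phi\le\frac12$ q.e.\ in $\sigma B$. For \eqref{eq-H-le}, consider a
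function $\psi$ which equals $1$ in $B$.
\end{proof}

\begin{lem}\label{lem-small}
Assume \textup{(b$_H$)} and \eqref{eq-D}. Then there are $c_1,\gamma>0$ such
that the following holds for $B=B(x,r)$. If $B(y,s)\subset\sigma B$ with
$s\le\sigma r$, if $0\le\psi\le1$ is a subminimizer in $B(y,s)$, and if
$F=\{\psi>0\}\cap B(y,s)$ satisfies
\[
 \cp(F,2B)\le c_1\Bigl(\frac sr\Bigr)^\gamma H(B),
\]
then $\psi\le\frac12$ q.e.\ in a neighbourhood of $y$.
\end{lem}

\begin{proof}
We shrink the reference set of the capacity step by step. Let $V$ and $V'$ be
balls containing $F$, and suppose that for each $z\in F$ there is a ball $B'$
with
\begin{equation}\label{eq-step}
 z\in\sigma B',\quad V\subset2B',\quad\tfrac35B'\subset V'
 \quad\text{and}\quad2^{p-1}\cp(F,V)\le\delta H(B').
\end{equation}
Let $u$ be a potential for $(F,V)$ and $U=\{u>\frac12\}$. Then
$\cp(U,V)\le2^{p-1}\cp(F,V)$ by Lemma~\ref{lem-basic}\,(ii). So
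Lemma~\ref{lem-growth}, used in the balls $B'$, verifies the hypothesis of
Lemma~\ref{lem-loc} for $f=(2u-1)_+$, $S=F$ and $G=V'$. Thus
$\cp(F,V')\le C_1\cp(F,V)$, where $C_1=C_1(p)\ge1$.

Now let $V_0=2B$ and $V_i=B(y,t_i)$, where $t_i=3s+3\cdot2^{-i-1}r$, $i\ge1$.
The three inclusions in \eqref{eq-step} hold for $(V,V')=(V_0,V_1)$ with
$B'=B$. They hold for $(V_i,V_{i+1})$, $i\ge1$, with
$B'=B(z,\frac12(t_i+s))$, because $s+\frac3{10}(t_i+s)\le t_{i+1}$. The radius
of this ball lies between $s$ and $\frac12r$. In all cases
$H(B')\ge c_0(s/r)^\beta H(B)$.

Let $n$ be the first index with $t_n\le\frac{10}3s$, so that $2^n\le9r/s$. If
$\gamma=\beta+\log_2C_1$ and $c_1$ is small enough, then
\[
 2^{p-1}C_1^n\cp(F,2B)\le\delta c_0\Bigl(\frac sr\Bigr)^\beta H(B).
\]
Hence all $n$ steps can be carried out, and
$\cp(F,B(y,\frac{10}3s))\le\delta H(B(y,\frac53s))$. It remains to apply
Lemma~\ref{lem-growth} to the ball $B(y,\frac53s)$.
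\end{proof}

For the implication from (d$_H$) we need a decay estimate for the energy.

\begin{lem}\label{lem-decay}
Assume \textup{(d$_H$)}. For every $\eta>0$ there is $\delta>0$ with the
following property. Let $0\le f\in\Np_0(2B)$ be bounded and a subminimizer in
$\sigma B$, and let $t>0$ satisfy $\En(f)\le\delta t^pH(B)$. Then there is a
bounded $0\le f'\in\Np_0(\sigma B)$ such that $f'=(f-t)_+$ in
$\frac12\sigma B$ and $\En(f')\le\eta\En(f)$.
\end{lem}

\begin{proof}
Write $B=B(x,r)$. Let $N$ be a large integer, $\eps=\sigma/(10N)$, and let
$\delta$ be given by (d$_H$). For $0\le i<N$ put
$\rho_i=\frac12\sigma r+5i\eps r$ and
\[
 A_i=B(x,\rho_i+5\eps r)\setm B(x,\rho_i),\quad
 L_i=B(x,\rho_i+3\eps r)\setm B(x,\rho_i+2\eps r).
\]
Let $L=\bigcup_iL_i\subset\sigma B$ and $F_m=L\cap\{f>2^mt\}$, $m\ge0$. Testing
with $f_{0,t}$ and with $f_{2^{m-1}t,2^mt}$ gives
\[
 \cp(F_m,2B)\le\delta H(B)\quad\text{and}\quad
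 \sum_m(2^mt)^p\cp(F_m,2B)\le2^p\En(f).
\]
Let $\phi_m$ be a potential for $F_m$ in its $\eps r$-neighbourhood, and put
$\phi=\max_m2^{m+1}t\phi_m$. Only finitely many $\phi_m$ are nonzero. We have
$\phi\ge(f-t)_+$ in $L$, and (d$_H$) gives $\En(\phi)\le C\En(f)$ with $C$
independent of $N$.

Since $\phi$ vanishes outside the $\eps r$-neighbourhood of $L$, each
$\phi\chi_{A_i}$ belongs to $\Np(X)$. Choose $i$ so that
$\tilde\phi=\phi\chi_{A_i}$ has energy at most $C\En(f)/N$. The function
$(f-t-\tilde\phi)_+$ vanishes in $L_i$, so
\[
 f'=(f-t-\tilde\phi)_+\chi_{B(x,\rho_i+3\eps r)}\in\Np_0(\sigma B),
\]
and $f'=(f-t)_+$ in $\frac12\sigma B$. From $\En(f)\le\En(f-f')$ we get
$\int_{\{f'>0\}}g_f^p\,d\mu\le\En(\tilde\phi)$. Therefore
$\En(f')\le2^p\En(\tilde\phi)\le\eta\En(f)$ when $N$ is large enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-gauge}]
Let $B=B(x,r)$.

(c$_H$) $\Rightarrow$ (a$_H$).
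Let $k\ge0$ be the first index with $\tau2^{-k}r\le\rho$. Then
$\tau2^{-k}r\ge\tau\rho$. In the notation of Proposition~\ref{prop-main},
$(u-l_k)_+$ is a subminimizer in $\tau B_k$. By \eqref{eq-main} and
\eqref{eq-h},
\[
 u\le l_k+m_k\le CW_h(E,B)\le CW_H(E,B)
 \quad\text{q.e.\ in }\tau B_{k+1}\supset B(x,\tfrac12\tau\rho).
\]

(a$_H$) $\Rightarrow$ (b$_H$).
Take $\rho=\frac12r$. Only the first term in $W_H(E,B)$ can be nonzero.

(b$_H$) $\Rightarrow$ (c$_H$).
Let $\tau=\sigma$, let $v$ be as in \eqref{eq-h}, and let $\Lambda>0$ satisfy
\[
 t^{p-1}\cp(\{v>t\}\cap\tau B,2B)\le\Lambda^{p-1}H(B)\quad\text{for all }t>0.
\]
We must bound $\Lambda$ from below. Put $M(\rho)=\esssup_{B(x,\rho)}v$ and
$\alpha=\gamma/(p-1)$. Let $\frac12\tau r\le\rho<\rho+s\le\tau r$ and
$t=c_1^{1/(1-p)}\Lambda(r/s)^\alpha$. If $M(\rho+s)>t$, then
$v_{t,M(\rho+s)}$ is a subminimizer in $B(x,\rho+s)$, since it equals a
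multiple of $(v-t)_+$ q.e.\ there. Lemma~\ref{lem-small} applies to it in
$B(y,s)$ for every $y\in B(x,\rho)$. Hence
\[
 M(\rho)\le\tfrac12M(\rho+s)+C\Lambda\Bigl(\frac rs\Bigr)^\alpha,
\]
which is also true if $M(\rho+s)\le t$. Choose $\theta\in(0,1)$ with
$\theta^\alpha>\frac12$ and iterate along the radii
$(1-\frac12\theta^i)\tau r$, $i\ge0$. As $v$ is bounded, we obtain
$1=M(\frac12\tau r)\le C\Lambda\sum_i(2\theta^\alpha)^{-i}\le C\Lambda$.

(b$_H$) $\Rightarrow$ (d$_H$).
Let $F\subset\frac12\sigma B$, let $u$ be a potential for $(F,2B)$, and put
$U=\{u>\frac12\}$. We may assume that $\eps\le\frac12\sigma$. If
$2^{p-1}\cp(F,2B)\le c_1\eps^\gamma H(B)$, then
$\cp(U,2B)\le c_1\eps^\gamma H(B)$. Lemma~\ref{lem-small}, used in the balls
$B(y,\eps r)$ with $y\in F$, then allows us to apply Lemma~\ref{lem-loc} with
$f=(2u-1)_+$, $S=F$ and $G=\{y:\dist(y,F)<\eps r\}$. This gives the inequality
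in (d$_H$), with $C=C(p)$. If $\cp(F,2B)=0$, then $u$ is also a potential for
$(\varnothing,2B)$. So $u\le\frac12$ q.e.\ in $F$, and $\Cp(F)=0$.

(d$_H$) $\Rightarrow$ (b$_H$), when $X$ is metrically doubling.
For $z\in\frac14\sigma B$ let $D_0=B$ and $D_k=B(z,4^{-k}r)$, $k\ge1$. Then
\[
 \sigma D_{k+1}\subset\tfrac12\sigma D_k,\quad
 \sigma D_k\subset2D_{k+1}\subset2B\quad\text{and}\quad
 H(D_k)\ge c_04^{-k\beta}H(B).
\]
There is $M\ge4^\beta$, independent of $B$, such that for each $k\ge1$ the ball
$\frac14\sigma B$ is covered by $M^k$ balls of the form $\sigma D_k$. Let
$\eta=2^{-p-1}/M$ and let $\delta$ be given by Lemma~\ref{lem-decay}.

Let $u$ be a potential for $(E,2B)$, where $E\subset B\setm\frac12B$ and
$\En(u)\le4^{-p}c_0\delta H(B)$. With $t_k=2^{-k-2}$ we have
$\eta^k\En(u)\le\delta t_k^pH(D_k)$. Starting from $f_0=u$ and applying
Lemma~\ref{lem-decay} successively in $D_k$ with $t=t_k$, we obtain bounded
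nonnegative $f_k\in\Np_0(2D_k)$ such that
\[
 f_k=(u-\tfrac12+2^{-k-1})_+\text{ in }\sigma D_k
 \quad\text{and}\quad\En(f_k)\le\eta^k\En(u).
\]
Thus $\cp(\{u>\frac12\}\cap\sigma D_k,2B)\le2^{(k+1)p}\eta^k\En(u)$. Summing
over the cover gives
$\cp(\{u>\frac12\}\cap\frac14\sigma B,2B)\le2^{p-k}\En(u)\to0$ as $k\to\infty$.
By the last part of (d$_H$), $u\le\frac12$ q.e.\ in $\frac14\sigma B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-char}]
We know that (c) $\Rightarrow$ (a) $\Rightarrow$ (b), and (c) implies
\eqref{eq-capdoubl} by \eqref{eq-h-le}. In view of Theorem~\ref{thm-gauge} it
suffices to show that $\kappa$ is doubling if (b) or \eqref{eq-capdoubl} holds.
In both cases $\kappa(B)\le C\cp(\frac35B,2B)$, see \eqref{eq-H-le}. By
monotonicity,
\[
 \kappa(B(x,r))\le C\kappa(B(y,s))\quad\text{if}\quad
 \tfrac35r+d(x,y)\le s\le r-\tfrac12d(x,y).
\]
When $d(x,y)\le\frac14r$ we can take $s=\frac{17}{20}r$. Repeated use of the
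concentric case at $y$ then yields \eqref{eq-D}.
\end{proof}

\section{Sobolev and Harnack inequalities}\label{sect-sob}

\begin{proof}[Proof of Corollary~\ref{cor-sob}]
Let $H(B)=r^{-p}\mu(B)$ for $B=B(x,r)$. If $\mu$ is doubling for small balls,
then $H$ is doubling and $X$ is metrically doubling.

Assume \eqref{eq-sob}. Then $\mu$ is doubling for small balls, by the following
argument of Korobenko--Maldonado--Rios~\cite{KMR}. Put
$b_j=\mu(\frac14(1+2^{-j})B)/\mu(B)$. Lipschitz cutoffs in \eqref{eq-sob} give
$b_{j+1}\le(C2^{jp}b_j)^{q/p}$. If $b_0$ were below a certain constant, then
$b_j\to0$, contradicting $\mu(\frac14B)>0$.

By Theorem~\ref{thm-gauge} it remains to check (d$_H$). Let $F\subset B$ with
$\cp(F,2B)\le\delta H(B)$, and let $u$ be a potential for $(F,2B)$. By
\eqref{eq-sob}, $\mu(\{u>\frac12\})\le C\delta^{q/p-1}r^p\En(u)$. Hence
$\min\{2u-1,1-\dist(\,\cdot\,,F)/(\eps r)\}_+$ has energy at most
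$(2^p+C\eps^{-p}\delta^{q/p-1})\En(u)$, which is at most $(2^p+1)\En(u)$ for
small $\delta$. If $\En(u)=0$, then $u=0$ a.e.\ and thus q.e., so $\Cp(F)=0$.

Conversely, assume (a$_H$). By \eqref{eq-H-le} and a Lipschitz cutoff,
$\mu(B)\le C\mu(\frac7{10}B)$. So $\mu$ is doubling for small balls, and
Theorem~\ref{thm-gauge} gives $H\le Ch$. Let $0\le f\in\Np_0(B)$. For $y\in B$
put $D_j=B(y,2^{-j}r)$ and
\[
 d_j=\biggl(\frac A{h(D_j)}\int_{2D_j}g_f^p\,d\mu\biggr)^{1/p}.
\]
If $A=A(p)$ is large, then $\{f>\la\}$ is sparse in $D_k$ whenever
$\la>d_0+\dots+d_k$. For $k=0$ this is seen by testing with $f_{0,\la}$. For
the step from $k$ to $k+1$, choose $l>d_0+\dots+d_k$ with $\la-l>d_{k+1}$, and
apply \eqref{eq-sparse} and Lemma~\ref{lem-loc} to $f_{l,\la}$, with
$U=\{f>l\}$, $G=\tau D_k$ and $S=\{f>\la\}\cap\tau D_{k+1}$.
Lemma~\ref{lem-qe} now gives, for q.e.\ $y\in B$,
\[
 f(y)\le\sum_{j=0}^\infty d_j\le C\sum_{j=0}^\infty2^{-j}
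 \biggl(\frac{r^p}{\mu(2D_j)}\int_{2D_j}g_f^p\,d\mu\biggr)^{1/p}.
\]
If moreover $f(y)\ge1$, then for some $j$,
\[
 \frac{r^p}{\mu(2D_j)}\int_{2D_j}g_f^p\,d\mu\ge c2^{jp/2}
 \ge c\biggl(\frac{\mu(B)}{\mu(2D_j)}\biggr)^\theta,
\]
where $\theta\in(0,1)$ depends only on $p$ and the doubling constant. The
$5$-covering lemma, applied to these balls $2D_j$, yields
\[
 \biggl(\frac{\mu(\{f\ge1\})}{\mu(B)}\biggr)^{1-\theta}
 \le\frac{Cr^p}{\mu(B)}\En(f).
\]
We finish by Maz'ya's truncation method. Let $q=p/(1-\theta)$, apply the last
estimate to $f_{2^{i-1},2^i}$, multiply by $2^{ip}$, raise to the power $q/p$
and sum over $i\in\mathbf Z$. This gives \eqref{eq-sob}.
\end{proof}

\begin{remark}\label{rmk-PI}
Under \eqref{eq-sob} we have $\kappa(B)\simeq r^{-p}\mu(B)$, so (a)--(d) hold.
An example without Poincar\'e or Harnack inequalities is given by two copies of
$\R^n$ glued at one point, with $p\le n$.

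PI spaces satisfy \eqref{eq-sob}, by \cite[Theorem~5.51]{BB}, and there the
regularization $u^*$ of a superminimizer is superharmonic, by
Kinnunen--Martio~\cite{KiMa}. Thus, if $E$ is thin at
$x_0\in\overline E\setm E$, then $1+u^*$ from Theorem~\ref{thm-cartan} is a
bounded positive superharmonic function whose value at $x_0$ is less than its
limit along $E$. On PI spaces the modulus $|Df|$ of the Cheeger gradient is
comparable to $g_f$ and has all the properties of $g_f$ used above. Replacing
$g_f$ by $|Df|$ throughout, we recover \cite[Theorem~1.1]{BBL2}.
\end{remark}

\begin{prop}\label{prop-harnack}
Assume that for small balls, $0<\kappa(B)\le C\cp(\frac14B,2B)$ and
$\esssup_{\frac14B}u\le C\essinf_{\frac14B}u$ for all nonnegative minimizers
$u$ in $\frac12B$. Then \textup{(a)--(d)} hold.
\end{prop}

\begin{proof}
Let $u$ be a potential for $(E,2B)$, where $E\subset B\setm\frac12B$, and let
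$m=\essinf_{\frac14B}u$. By Lemma~\ref{lem-basic}\,(ii),
$m^{p-1}\cp(\frac14B,2B)\le\cp(E,2B)$. Since $u\le Cm$ q.e.\ in $\frac14B$,
condition (b) follows.
\end{proof}

The next example shows that (a)--(d) do not require a doubling measure. Radial
weights were used in a similar way, at infinity, by
Grigor'yan--Saloff-Coste~\cite{GS}.

\begin{example}
Equip $\R^n$, $n\ge2$, with $d\mu=\omega(|x|)\,dx$, where
$\omega(t)=t^{-n}\log^{-2}(e+1/t)$. As $t=|x|\to0$ we have
$\mu(B(0,t))\simeq|{\log t}|^{-1}$ and
$\mu(B(x,\frac12t))\simeq|{\log t}|^{-2}$. So $\mu$ is not doubling for small
balls, and \eqref{eq-sob} fails.

The function $\omega$ is decreasing and $\omega(t)\le2^n\omega(2t)$. For
$B=B(x,r)$ this gives
\[
 \kappa(B)\le Cr^{n-p}\omega(|x|+r)\le C\cp(\tfrac14B,2B),
\]
where the first inequality uses a Lipschitz cutoff which is constant in
$B(0,\frac18r)$, and the second uses the unweighted capacity. The weight is
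comparable to a constant on each ball $B(y,\frac12|y|)$, so the classical
Harnack inequality holds uniformly within such balls. By chaining, the values
of a nonnegative minimizer in $B$ are comparable on
$\frac34B\setm B(0,\frac1{16}r)$. If $B(0,\frac1{16}r)$ meets $\frac12B$, then
$B(0,\frac18r)\subset\frac34B$, and the maximum and minimum principles extend
the comparison to $B(0,\frac1{16}r)$. Hence Proposition~\ref{prop-harnack}
applies.
\end{example}

Our last example shows that $h$ cannot be replaced by $\kappa$ in
Theorems~\ref{thm-cartan} and~\ref{thm-choquet}, even on spaces which only just
fail to be PI.

\begin{example}\label{ex-comb}
For $k\ge1$, attach a segment $T_k$ of length $7\cdot2^{-k}$ by one endpoint to
the point $x_k=2^{-k}$ of $[0,1]$. With the length metric this is a compact
tree $X$. The length measure $ds$ is Ahlfors $1$-regular and supports a
$1$-Poincar\'e inequality. Let $s_k=2^{-k-2}$. The balls $B(x_k,s_k)$ are
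pairwise disjoint, and each consists of three arms. Put $d\mu=w\,ds$, where
\[
 w(x)=\max\{d(x,x_k)/s_k,e^{-k^2}\}^{p-1}\quad\text{in }B(x_k,s_k),
\]
and $w=1$ elsewhere. For each $q>p$ these truncated powers satisfy the
Muckenhoupt $A_q$ condition uniformly in $k$, and the averages of $w$ and
$w^{1/(1-q)}$ over $B(x_k,s_k)$ are comparable to $1$. So $w$ is an $A_q$
weight on $X$. By H\"older's inequality, $\mu$ is doubling and supports a
$q$-Poincar\'e inequality.

Over each arm at $x_k$ we have $\int w^{1/(1-p)}\,ds=(1+k^2)s_k$. Hence
$\int_Xw^{1/(1-p)}\,ds<\infty$. By H\"older's inequality again, all Newtonian
functions are continuous and all points have positive capacity.

Let $E=\{0,x_1,x_2,\ldots\}$ and $2^{-k}<r\le2^{1-k}$. Consider functions which
equal $1$ on $[0,x_k]$ and on all $T_i$ with $i\ge k+2$, decrease to $0$ along
the three arms leaving this set, and vanish elsewhere. They belong to
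$\Np_0(B(0,2r))$, and optimizing on each arm gives
\[
 \cp(E\cap B(0,r),B(0,2r))\le C(k^2r)^{1-p}.
\]
On the other hand $\kappa(B(0,r))\ge r^{1-p}$, since $T_{k+1}$ contains a
segment of length $r$ which crosses the annulus and on which $w=1$. The
integrand in \eqref{eq-thin} is thus at most $Ck^{-2}$, and $E$ is both thin
and $\kappa$-thin at $0$.

Since $0\in E$ and $\Cp(\{0\})>0$, the Kellogg and Choquet properties fail for
the classical thinness. Since all superminimizers are continuous, the Cartan
property fails for $E\setm\{0\}$ at $0$.
\end{example}

\end{document}
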